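\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Inf}{\operatorname{Inf}}

\begin{document}

\title[A short construction of optimal mappings]{A short construction of optimal transportation mappings for stationary and quasi-product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kolesnikov and Zaev on the transportation of a stationary measure onto the standard Gaussian measure. The invariant mapping is obtained by averaging the Brenier mappings of finite intervals. One of the three original assumptions is not needed, and optimality follows without further conditions. An example shows that the invariant mapping must be sought on two-sided sequences; on one-sided sequences we obtain the theorem with weighted quadratic costs. We also give short proofs, under weaker assumptions, of their existence criterion and of their theorem on quasi-product measures.
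\end{abstract}

\maketitle

\section{Introduction}

For absolutely continuous probability measures $\mu,\nu$ on $\R^d$, the theorem of Brenier and McCann provides a unique mapping $T=\nabla\varphi$, with $\varphi$ convex, which sends $\mu$ to $\nu$. If the second moments are finite, $T$ minimizes $\int|T(x)-x|^2d\mu$. The theory extends to measures having densities with respect to the standard Gaussian product measure $\gamma$ on the space of sequences \cite{FU,Kol04}. This class, however, contains no stationary measure other than $\gamma$, and outside it the cost is typically infinite. Kolesnikov and Zaev \cite{KZ} studied the following question.

\begin{problem}
When can a measure on the space of sequences be transported onto another one by a limit of finite-dimensional optimal mappings?
\end{problem}

They answered it in two situations. We cite their results by the numbering of the arXiv version.

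\medskip
{\bf Stationary measures.}
Let $\mu$ be invariant under the shift $(\sigma x)_i=x_{i+1}$, and let its finite-dimensional projections have densities and finite second moments. Consider three assumptions, in which $\Ent$ is the relative entropy.
\begin{itemize}
\item[1)] $\mu$ is the weak limit of measures $\eta_n$ on $\R^n$ invariant under the cyclic shift $\sigma_n$.
\item[2)] For all $m<n$ there is a probability measure $\eta_{m,n}$ on $\R^{n-m}$ such that $\Ent(\eta_n\,|\,\eta_m\times\eta_{m,n})\le C_m$, where $C_m/m\to0$.
\item[3)] The average of the $n$-dimensional projection of $\mu$ over the cyclic shifts has a density $\rho_n$ with respect to this projection, and $\sup_n\int\rho_n^{-\varepsilon}d\mu<\infty$ for some $\varepsilon>0$.
\end{itemize}
Theorem 7.2 of \cite{KZ} asserts that under 1)--3) some mapping $T$ sends $\mu$ to $\gamma$ and is a $\mu$-a.e.\ limit of solutions to finite-dimensional transportation problems. Our main purpose is a short proof of this result (Theorem \ref{main}), which uses only 1) and 2).

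The setting requires a comment. The theorem is stated in \cite{KZ} on $\R^{\N}$, with the cost left unspecified. Its proof uses the Euclidean cost, inverts the shift, and claims that $T$ commutes with the shift. Example \ref{ex} shows that on $\R^\N$ the approximations used there can diverge, and an invariant optimal mapping can fail to exist. We therefore prove two statements under the same assumptions.

On $\R^\Z$ we obtain all of these properties: $T$ is a limit of Euclidean optimal mappings and commutes with the shift. It also solves the symmetric transportation problem, for which \cite[Proposition 7.4]{KZ} needs a further hypothesis. On $\R^\N$ we obtain the assertion as printed, with the cost $\sum_i\lambda_i(x_i-y_i)^2$ for any positive summable weights. Whether one can take $\lambda_i\equiv1$ on $\R^\N$, giving up invariance, is not decided here, nor by the argument of \cite{KZ}.

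The invariant mapping is constructed as follows. The Brenier mappings of two intervals $I\subset J$ differ on $I$ by at most $4C_{|I|}$ in mean square. This constraint is convex, so it survives averaging over the position of $J$ and passing to a weak limit. Everything happens in the single space $L^2(\mu)$. Thus we need neither limits with respect to varying measures, nor cylindrical approximations, nor the change of measure for which 3) was introduced.

\medskip
{\bf Quasi-product measures.}
The other existence results of \cite{KZ} are a general criterion (Theorem 3.4 there) and its application to measures with densities with respect to product measures (Theorem 4.1 there). We derive both from the monotonicity of the derivative of a convex function of one variable.

\medskip
Several ideas below are borrowed. Lemma \ref{tal} is due to Kolesnikov \cite{Kol04}, with a better constant. The proof we include adapts McCann's transport proof of the Pr\'ekopa--Leindler inequality (see \cite{Vill}) and is close to the convexity of entropy along generalized geodesics \cite{AGS}. Applying this lemma to a measure and a product of two blocks is an idea of \cite{KZ}, as is the use of the duality gap and of monotone renormalized costs. Weak $L^2$-limits of Brenier mappings appear in the exchangeable case in \cite{KZ2}. Averaging over the position of a window is standard in the theory of stationary couplings \cite{GNS,HS}. Explicit optimal stationary couplings, including the one in Example \ref{ex}, are given in \cite{RS}. A finite-dimensional quantitative relative of Theorem \ref{crit} can be found in \cite{CPP}.

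Section 2 collects the finite-dimensional tools. Section 3 contains the criterion, and Section 4 applies it to quasi-product measures. Section 5 treats stationary measures; the construction of the invariant mapping there depends on Section 2 only.

\section{Preliminaries}

\subsection{Brenier mappings}
Let $\alpha=a\,dx$ and $\omega=e^{-W}dy$ be probability measures on $\R^d$. By \cite{Br,Mc95} there is a convex function $\varphi$, finite on an open set of full $\alpha$-measure, whose gradient sends $\alpha$ to $\omega$. The gradient is unique $\alpha$-a.e.\ and is called the Brenier mapping. If the second moments are finite, it attains the Kantorovich distance $W_2(\alpha,\omega)$; moreover, $\varphi\in L^1(\alpha)$ and the Legendre transform $\varphi^*$ belongs to $L^1(\omega)$ (see \cite{Vill}). By \cite[Theorem 4.4]{Mc97},
\begin{equation}\label{MA}
a=e^{-W(\nabla\varphi)}\det D^2\varphi\qquad\alpha\text{-a.e.},
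\end{equation}
where $D^2$ is the Alexandrov second derivative. For an arbitrary convex function $\varphi$ on an open convex set $\Omega$ one has
\begin{equation}\label{area}
\int_\Omega e^{-W(\nabla\varphi)}\det D^2\varphi\,dx\le1 .
\end{equation}
This is the area formula, since $\nabla\varphi$ is injective on the set where $D^2\varphi$ exists and is nondegenerate.

\subsection{Entropy and mutual information}
Set $\Ent(\alpha|\beta)=\int\log\frac{d\alpha}{d\beta}\,d\alpha$ if $\alpha\ll\beta$, and $+\infty$ otherwise. This quantity does not increase under projections and is jointly lower semicontinuous for weak convergence \cite[Section 9.4]{AGS}.

We write $\mu_I$ for the projection of $\mu$ onto the coordinates in $I$, and $\mu_n=\mu_{\{1,\dots,n\}}$. For disjoint $I$ and $L$, the mutual information
$$
\Inf_\mu(I;L)=\Ent(\mu_{I\cup L}\,|\,\mu_I\times\mu_L)
$$
is therefore increasing in $L$ and lower semicontinuous in $\mu$. By the chain rule, it does not exceed the entropy of $\mu_{I\cup L}$ relative to any other product of measures on $\R^I$ and $\R^L$.

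\subsection{A Talagrand-type inequality}
A measure $e^{-W}dy$ is $K$-uniformly log-concave, $K>0$, if the function $W-\frac K2|y|^2$, with values in $(-\infty,+\infty]$, is convex.

\begin{lemma}\label{tal}
Let $\nabla\varphi_\alpha,\nabla\varphi_\beta$ be the Brenier mappings of $\alpha=a\,dx$ and $\beta=b\,dx$ onto a $K$-uniformly log-concave measure $e^{-W}dy$. Then
$$
\int|\nabla\varphi_\alpha-\nabla\varphi_\beta|^2\,d\alpha\le\frac4K\,\Ent(\alpha|\beta).
$$
\end{lemma}

\begin{proof}
We may assume that the entropy is finite, so $\alpha\ll\beta$. Put $\varphi=\frac12(\varphi_\alpha+\varphi_\beta)$ and $\Delta=|\nabla\varphi_\alpha-\nabla\varphi_\beta|^2$. The uniform convexity of $W$, the concavity of $\log\det$, and \eqref{MA} give
$$
e^{-W(\nabla\varphi)}\det D^2\varphi\ge\sqrt{ab}\;e^{K\Delta/8}\qquad\alpha\text{-a.e.}
$$
By \eqref{area} and the Jensen inequality,
$$
0\ge\log\int\sqrt{b/a}\;e^{K\Delta/8}\,d\alpha\ge\frac K8\int\Delta\,d\alpha-\frac12\Ent(\alpha|\beta).\qedhere
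$$
\end{proof}

\section{Sufficient condition for convergence of finite-dimensional optimal mappings}

In this section $\mu$ is a probability measure on $\R^\N$, and convergence of mappings is coordinatewise. Let $\delta_i(t)$ be the total variation norm of the difference between $\mu$ and its translate by $te_i$.

\medskip
{\bf Assumption (C).} For every $i$ one has $\delta_i(t)\to0$ as $t\to0$.
\medskip

Assumption (A) of \cite[Section 3]{KZ} implies (C) by the H\"older inequality. Since translations are continuous in $L^1$, (C) also holds if, for every $i$, the measure $\mu$ has a density with respect to the product of $dx_i$ and a $\sigma$-finite measure on the other coordinates. The next statement contains \cite[Theorem 3.4]{KZ}.

\begin{theorem}\label{crit}
Let $\mu$ satisfy {\rm(C)}, and let $\pi$ be a probability measure on $\R^\N\times\R^\N$ with first marginal $\mu$. Let $\varphi_n$ be convex functions of $x_1,\dots,x_n$, differentiable $\mu$-a.e., and let $\psi_n$ be such that
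$$
F_n(x,y)=\varphi_n(x)+\psi_n(y)-\sum_{i\le n}x_iy_i\ge0
$$
everywhere. If $F_n\to0$ in $\pi$-measure, then $\nabla\varphi_n$ converges in $\mu$-measure to a mapping $T$, and $y=T(x)$ holds $\pi$-a.e.
\end{theorem}

\begin{proof}
Fix $i\le n$ and $t>0$. Let $h(s)=s/(1+|s|)$, and set $\theta_n=h(\partial_i\varphi_n)$ where $\varphi_n$ is differentiable and $\theta_n=0$ elsewhere. Suppose that $\varphi_n$ is differentiable at $x$ and at $x+te_i$. The inequality $F_n(x+te_i,y)\ge0$ and convexity yield
$$
ty_i\le\varphi_n(x+te_i)-\varphi_n(x)+F_n(x,y)\le t\,\partial_i\varphi_n(x+te_i)+F_n(x,y).
$$
Since $h$ is increasing and $1$-Lipschitz, $|h|\le1$, and $\theta_n(x+te_i)\ge\theta_n(x)$, we get
$$
\bigl(h(y_i)-\theta_n(x)\bigr)_+\le\theta_n(x+te_i)-\theta_n(x)+\min(F_n/t,2).
$$
The remaining points $x$ form a set of measure at most $\delta_i(t)$, on which this inequality holds with $4$ added to the right-hand side. Hence
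$$
\int\bigl(h(y_i)-\theta_n(x)\bigr)_+d\pi\le5\delta_i(t)+\int\min(F_n/t,2)\,d\pi .
$$
The negative part is estimated in the same way, using $x-te_i$. Letting $n\to\infty$ and then $t\to0$, we see that $\theta_n(x)\to h(y_i)$ in $L^1(\pi)$. Thus $\partial_i\varphi_n(x)\to y_i$ in $\pi$-measure, which proves both claims.
\end{proof}

\begin{proposition}\label{renorm}
Let $\mu$ satisfy {\rm(C)}, and let all $\mu_n,\nu_n$ have densities and finite second moments. Let $u_i(x_i)\in L^1(\mu)$ and $v_i(y_i)\in L^1(\nu)$ be lower semicontinuous, with $c_i=u_i(x_i)+v_i(y_i)-x_iy_i\ge0$. Denote by $\kappa_n$ the minimal value of the cost $\sum_{i\le n}c_i$ over the plans with marginals $\mu_n,\nu_n$. If $\kappa=\sup_n\kappa_n<\infty$, then the Brenier mappings $\nabla\varphi_n$ of $\mu_n$ onto $\nu_n$ converge in $\mu$-measure to a mapping which sends $\mu$ to $\nu$.
\end{proposition}

\begin{proof}
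Take $\psi_n=\varphi_n^*$. The costs $F_n$ and $\sum_{i\le n}c_i$ differ by an integrable function of $x$ plus an integrable function of $y$, and $F_n$ vanishes on the Brenier plan. So every plan $\pi$ with marginals $\mu,\nu$ satisfies
$$
\int F_n\,d\pi=\int\sum_{i\le n}c_i\,d\pi-\kappa_n .
$$
Extend the $l$-dimensional Brenier plan to a plan $\pi_l$ with marginals $\mu,\nu$. For $n\le l$ we have $\kappa_n\le\int\sum_{i\le n}c_i\,d\pi_l\le\kappa_l$. Hence $\kappa_n\uparrow\kappa$, and by lower semicontinuity a weak limit point $\pi$ of $\{\pi_l\}$ satisfies $\int F_n\,d\pi\le\kappa-\kappa_n\to0$. Theorem \ref{crit} applies.
\end{proof}

\section{Application: quasi-product measures}

Let $P=\prod_ip_i\,dx_i$ and $Q=\prod_iq_i\,dy_i$, and let $S_i$ be the nondecreasing mapping which sends $q_i\,dy_i$ to $p_i\,dx_i$.

\begin{theorem}\label{quasi}
Let every $q_i$ be $K$-uniformly log-concave and every $S_i$ be $M$-Lipschitz. Let $\mu=f\cdot P$ and $\nu=g\cdot Q$ be probability measures with $f\log f\in L^1(P)$ and $g\log g\in L^1(Q)$. Then the Brenier mappings of $\mu_n$ onto $\nu_n$ converge in $\mu$-measure, hence a.e.\ along a subsequence, to a mapping which sends $\mu$ to $\nu$.
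\end{theorem}

\begin{remark}
Each of the alternative conditions 3a), 3b) of \cite[Theorem 4.1]{KZ} makes both entropies finite, so that theorem is a particular case.
\end{remark}

\begin{proof}
Assumption (C) holds because $\mu\ll P$. The mapping $S=(S_i)$ sends $\nu'=f(S)\cdot Q$ to $\mu$, and $\Ent(\nu'|Q)=\Ent(\mu|P)$. Lemma \ref{tal}, with $Q_n$ serving as both $\beta$ and the target, gives
$$
W_2^2(\nu'_n,Q_n)\le\frac4K\Ent(\mu|P),\qquad W_2^2(\nu_n,Q_n)\le\frac4K\Ent(\nu|Q).
$$
In particular, $\nu'_n$, $\nu_n$ and $\mu_n$ have finite second moments.

Extend $S_i$ to a nondecreasing $M$-Lipschitz function on $\R$. Let $v_i$ be its primitive and $u_i=v_i^*$. Both $v_i(z)$ and $u_i(S_i(z))=zS_i(z)-v_i(z)$ grow at most quadratically, so $u_i\in L^1(\mu)$ and $v_i\in L^1(\nu)$. For $x_i=S_i(z_i)$ we have
$$
c_i=v_i(y_i)-v_i(z_i)-v_i'(z_i)(y_i-z_i)\le\tfrac M2(y_i-z_i)^2 .
$$
Therefore $\kappa_n\le\frac M2W_2^2(\nu'_n,\nu_n)$, which is bounded by the triangle inequality. Proposition \ref{renorm} applies.
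\end{proof}

\section{Existence of an invariant optimal mapping for stationary measures}

A stationary measure on $\R^\N$ has a unique stationary extension to $\R^\Z$, and the same is true of stationary plans. Assumptions 1)--3) of the Introduction involve only finite-dimensional projections, so they mean the same on both spaces. The symmetric Kantorovich problem is
\begin{equation}\label{sym}
\int(x_1-y_1)^2\,d\pi\to\min
\end{equation}
over stationary plans $\pi$ with marginals $\mu,\gamma$. For a finite set $I$, let $T^I=(T^I_i)_{i\in I}$ be the Brenier mapping of $\mu_I$ onto $\gamma_I$.

\begin{theorem}\label{main}
Let $\mu$ be a stationary measure whose finite-dimensional projections have densities and finite second moments. Assume {\rm 1)} and {\rm 2)}.
\begin{itemize}
\item[(a)] There is a mapping $T\colon\R^\Z\to\R^\Z$ which sends $\mu$ to $\gamma$ and is the $\mu$-a.e.\ limit of the optimal mappings $T^{I_k}$ for some intervals $I_k\supset[-k,k]$. It commutes with $\sigma$, and the law of $(x,T(x))$ solves \eqref{sym}.
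\item[(b)] Let $\lambda_i>0$ and $\sum_i\lambda_i<\infty$. On $\R^\N$, the optimal mappings of $\mu_n$ onto $\gamma_n$ for the cost $\sum_{i\le n}\lambda_i(x_i-y_i)^2$ converge in $\mu$-measure, hence a.e.\ along a subsequence, to a mapping which sends $\mu$ to $\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
We write $\|\cdot\|$ for the norm of $L^2(\mu)$. Each $T^I_i$ has norm $1$. By stationarity and the uniqueness of Brenier mappings,
\begin{equation}\label{cov}
T^{I+s}_{i+s}=T^I_i\circ\sigma^s .
\end{equation}

{\bf Comparison of two intervals.} Let $I\subset J$ be intervals and $|I|=m$. We claim that
\begin{equation}\label{inf}
\Inf_\mu(I;J\setminus I)\le C_m .
\end{equation}
By stationarity we may take $J=[1,l]$. For $n>l$, the cyclic invariance of $\eta_n$ and 2) give
$$
\Inf_{\eta_n}(I;J\setminus I)\le\Inf_{\eta_n}(I;[1,n]\setminus I)=\Inf_{\eta_n}([1,m];[m+1,n])\le C_m,
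$$
and \eqref{inf} follows as $n\to\infty$. The pair $(T^I,T^{J\setminus I})$ is the gradient of a convex function, so it is the Brenier mapping of $\mu_I\times\mu_{J\setminus I}$ onto $\gamma_J$. By Lemma \ref{tal} and \eqref{inf},
\begin{equation}\label{two}
\sum_{i\in I}\|T^J_i-T^I_i\|^2\le4C_m .
\end{equation}

{\bf Averaging.} Let $f_n$ be the average of $T^J_0$ over the $n$ intervals $J\ni0$ of length $n$. Since $\|f_n\|\le1$, this sequence has a weak limit point $f$ in $L^2(\mu)$. Define
$$
T_i=f\circ\sigma^i,\qquad i\in\Z .
$$
Then $T=(T_i)$ commutes with $\sigma$.

Fix an interval $I$ of length $m$. By \eqref{cov}, $f_n\circ\sigma^i$ is the average of $T^J_i$ over the intervals $J\ni i$ of length $n$. If $i\in I$ and $n\ge m$, all but $m-1$ of these intervals contain $I$. So $f_n\circ\sigma^i$ differs by at most $2m/n$ in norm from the average of $T^J_i$ over the intervals $J\supset I$ of length $n$. Inequality \eqref{two} says that each $(T^J_i)_{i\in I}$ lies in a fixed closed ball of $L^2(\mu;\R^I)$. The ball is convex and weakly closed, hence
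\begin{equation}\label{key}
\sum_{i\in I}\|T_i-T^I_i\|^2\le4C_m .
\end{equation}

{\bf Convergence.} Fix $i$ and let $I$ run over the intervals of length $m$ containing $i$. By \eqref{cov}, the numbers $\|T_i-T^I_i\|^2$ run over the terms of the sum in \eqref{key}, so they add up to at most $4C_m$. Consequently, for $m>2k$, one of the $m-2k$ intervals of length $m$ containing $[-k,k]$, say $I_k$, satisfies
$$
\sum_{|i|\le k}\|T_i-T_i^{I_k}\|^2\le\frac{4(2k+1)C_m}{m-2k}.
$$
Choose $m=m(k)$ so that the right-hand side is below $2^{-k}$. These bounds are summable, so $T^{I_k}_i\to T_i$ a.e.\ for every $i$. Each $T^{I_k}$ has a standard Gaussian law, and therefore $T$ sends $\mu$ to $\gamma$.

{\bf Optimality.} Let $\pi$ be any stationary plan and $I=[1,m]$. By stationarity, \eqref{key}, and the optimality of $T^I$,
\begin{align*}
\sqrt m\,\|x_1-T_1\|=\Bigl(\sum_{i\in I}\|x_i-T_i\|^2\Bigr)^{1/2}
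&\le W_2(\mu_I,\gamma_I)+2\sqrt{C_m}\\
&\le\Bigl(m\int(x_1-y_1)^2d\pi\Bigr)^{1/2}+2\sqrt{C_m}.
\end{align*}
Divide by $\sqrt m$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Given $i$, take an interval $I\subset\N$ containing $i$. Letting $J\uparrow\N$ in \eqref{inf}, we find that $\mu\ll\mu_I\times\mu_{\N\setminus I}$. Since $\mu_I$ has a density, (C) holds.

Let $\nu$ be the image of $\gamma$ under $\Lambda y=(\lambda_iy_i)$, and put $u_i(s)=\lambda_is^2/2$, $v_i(s)=s^2/(2\lambda_i)$. Then $c_i(x_i,\lambda_iy_i)=\frac12\lambda_i(x_i-y_i)^2$. Hence $\kappa_n\le(1+\int x_1^2d\mu)\sum_i\lambda_i$, and the optimal mappings in question are $\Lambda^{-1}\nabla\varphi_n$, where $\nabla\varphi_n$ sends $\mu_n$ to $\nu_n$. Proposition \ref{renorm} applies.
\end{proof}

\begin{remark}
The same proof works when $\gamma$ is replaced by a countable power of a $K$-uniformly log-concave measure on $\R$, with $4C_m/K$ in place of $4C_m$. It also suffices to have 1) and 2) along a subsequence of indices. In particular, the Gibbs measures of \cite[Proposition 7.5]{KZ} admit an invariant optimal mapping on $\R^\Z$, without the additional transportation inequality proposed in \cite[Remark 7.6]{KZ}.
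\end{remark}

We end by showing that (a) cannot be transferred to $\R^\N$, even under 3).

\begin{example}\label{ex}
Let $0<a<\frac12$ and $A=\mathrm{Id}+a(\sigma+\sigma^{-1})$. Its inverse is the convolution with a symmetric, exponentially decaying kernel. Let $\mu$ be the image of $\gamma$ under $A^{-1}$. Put $A_n=\mathrm{Id}+a(\sigma_n+\sigma_n^{-1})$, and let $\eta_n$ be the centered Gaussian measure with inverse covariance $A_n^2$.

Assumption 1) is clear. The measures $\eta_n$, $\eta_m\times\eta_{n-m}$ and the cyclic shifts of $\mu_n$ are centered Gaussian. Their inverse covariances have spectra in $[(1-2a)^2,(1+2a)^2]$ and differ from one another by matrices of bounded rank. This gives 2) with bounded $C_m$. By the convexity of $\rho\mapsto\rho^{-\varepsilon}$, it also gives 3) for small $\varepsilon$.

For a stationary plan $\pi$, put $z=y-Ax$. Then
$$
\frac1{1+2a}\int z_1^2\,d\pi\le\int z_1(A^{-1}z)_1\,d\pi=c-2\int x_1y_1\,d\pi,
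$$
where $c$ depends only on the marginals. So $y=Ax$ is the unique solution of \eqref{sym}. However, $y_1=x_1+a(x_0+x_2)$ is not a function of $(x_i)_{i\ge1}$, because $x_0$ has positive conditional variance given the other coordinates. Thus on $\R^\N$ no mapping solves \eqref{sym}.

Furthermore, the approximations used in \cite{KZ} are the Brenier mappings of $\eta_n$ onto $\gamma_n$, which here equal $A_n$. Their first coordinates $x_1+a(x_2+x_n)$ have no subsequence converging in $\mu$-measure.
\end{example}

\end{document}
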